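\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, latexsym}

\def\E{\mathsf{E}}
\def\eps{\varepsilon}
\def\Span{{\rm Span\,}}
\def\Gr{{\mathbf G}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
\textbf{ON THE EDGE DENSITY OF SUBGRAPHS\\ OF RANDOM CAYLEY SUM GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
Abstract.
\end{center}

{\it \small
We give a short proof of the theorem of Konyagin and Shkredov on the edge density of small
subgraphs of a random Cayley sum graph. The only outside result used is Hoeffding's inequality.
The proof works in every finite group $\Gr$ and for all sets whose size grows faster than
$\log |\Gr| \log\log |\Gr|$, which in general is best possible.
}

\bigskip
\section{Introduction}
\label{sec:introduction}

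Let $\Gr$ be a finite group of order $N$ and let $A\subset\Gr$. The {\it Cayley sum graph} of $A$
has vertex set $\Gr$, and its edges are the ordered pairs $(x,y)$ with $xy\in A$.
We never use commutativity, so we write $xy$ even in the abelian case, where $x+y$ is customary.
Throughout, $A$ is {\it random}: the events $z\in A$, $z\in\Gr$, are independent and have
probability $1/2$. We write $A(z)$ for the indicator function of $A$, and
$w:\mathbb{N}\to\mathbb{R}$ is an arbitrary function tending to infinity.

Green \cite{Green} studied the clique number of these graphs, and Mrazovi\'{c} \cite{M} studied the
distribution of their edges. Mrazovi\'{c} showed that with probability $1-o(1)$ the formula
\begin{equation}\label{f:density}
    \sum_{x\in X}\sum_{y\in Y} A(xy) = \Big(\frac12+o(1)\Big)|X||Y| \qquad (N\to\infty)
\end{equation}
is valid for all $X,Y\subset\Gr$ of size at least $w(N)\log^2 N$.
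For abelian groups, Konyagin and Shkredov \cite[Theorem 2]{KS} replaced one of the two logarithms
by powers of $\log\log N$.

\begin{theorem}
    Let $\Gr$ be an abelian group of order $N$ and let $A\subset\Gr$ be random.
    With probability $1-o(1)$, formula (\ref{f:density}) holds for all $X,Y\subset\Gr$ with
    $$
        |X|\ge w(N)\log N(\log\log N)^2,\qquad |Y|\ge w(N)\log N(\log\log N)^{10}\,.
    $$
    Both $o(1)$ terms are bounded in terms of $w$ and $N$ alone.
\label{t:KS}
\end{theorem}

Our aim is to give a simple proof of Theorem \ref{t:KS}. The argument yields the following
statement, which contains it.

\begin{theorem}
    Let $\Gr$ be any group of order $N$ and let $A\subset\Gr$ be random.
    With probability $1-o(1)$, formula (\ref{f:density}) holds for all $X,Y\subset\Gr$ with
    $$
        |X|,\,|Y|\ge w(N)\log N\log\log N\,.
    $$
    Both $o(1)$ terms are bounded in terms of $w$ and $N$ alone.
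\label{t:main}
\end{theorem}

This bound was suggested as a possibility in \cite[section 6]{M}. By \cite[section 5]{M}, no constant
can take the place of $w(N)$ when $\Gr=\mathbb{F}_2^m$.
Conlon, Fox, Pham and Yepremyan \cite{CFPY} proved that a random Cayley graph on any group has clique number
$O(\log N\log\log N)$ with high probability; see \cite{AP}, \cite{DMS} for later work on sumsets contained in a
random set. These results exclude complete or empty subgraphs rather than subgraphs of density $1/2\pm\eps$,
and to our knowledge Theorem \ref{t:main} is new.

Here is the plan of the proof. Suppose that the density between $X$ and $Y$ is far from $1/2$.
We find $S\subset X$ of size about $\log N$ for which the {\it product} of the dimension of $S$ and
the energy of the pair $S,Y$ is small (section \ref{sec:dimension}). This lets us sample a set
$T\subset Y$ of size proportional to $\dim(S)$ such that the pair $S,T$ has almost the least
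possible energy and its density is still far from $1/2$ (section \ref{sec:main}).
A single union bound shows that such pairs are unlikely to exist (section \ref{sec:deviations}).

Several ingredients come from earlier work. Lowering the energy by sampling before using
Hoeffding's inequality is the method of \cite{M}, where it is traced back to \cite{AAAS}.
Playing dimension against energy, counting sets by their dimension, and passing to the
elements which are individually biased are ideas of \cite{KS}.
In \cite{KS}, however, they are combined with Mrazovi\'{c}'s theorem, a partition algorithm which iterates a
structure theorem of Shkredov and Yekhanin \cite{SY}, a deviation estimate for almost disjoint
translates, and a recursion over the scales of the energy. Proposition \ref{p:product} below,
which takes one greedy pass through $X$ and one use of the pigeonhole principle, allows us to drop all four.

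\bigskip
\section{Definitions and preliminary results}
\label{sec:definitions}

Logarithms are natural unless a base is shown, and the constants implied by $\ll$ are absolute.
For non-empty $X,Y\subset\Gr$ put
$$
    \sigma_A(X,Y) := \frac{1}{|X||Y|}\sum_{x\in X}\sum_{y\in Y}\Big(A(xy)-\frac12\Big)
    \in\Big[-\frac12,\frac12\Big]\,.
$$
In this notation we omit the braces around one-element sets.

The {\it energy} $\E(X,Y)$ is the number of solutions of $xy=x'y'$ with $x,x'\in X$ and $y,y'\in Y$.
If $r(z)$ is the number of pairs $(x,y)\in X\times Y$ with $xy=z$, then
\begin{equation}\label{f:energy}
    \E(X,Y)=\sum_{z\in\Gr} r(z)^2=\sum_{x,x'\in X}|xY\cap x'Y|\,.
\end{equation}
The first lemma is a one-sided form of a computation from \cite[section 4]{M}.

\begin{lemma}
    For $X,Y\subset\Gr$ and an integer $1\le s\le |X|$ there is $S\subset X$ with $|S|=s$ and
    $$
        \E(S,Y)\le s|Y|+\frac{s^2}{|X|^2}\,\E(X,Y)\,.
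    $$
    The analogous statement holds for the second argument of $\E$.
\label{l:sample}
\end{lemma}

{\bf Proof.}
Choose $S$ uniformly among the $s$-element subsets of $X$. Exactly $s|Y|$ of the solutions counted by
$\E(S,Y)$ have $x=x'$. A solution counted by $\E(X,Y)$ with $x\ne x'$ has $x,x'\in S$ with probability
at most $s^2/|X|^2$. So the inequality holds on average. The second argument is treated in the same way.
$\hfill\Box$

\bigskip

Given a sequence $\lambda_1,\dots,\lambda_d\in\Gr$, put $Q_0=\{1\}$ and
$$
    Q_i:=\big\{\lambda_1^{e_1}\cdots\lambda_i^{e_i} ~:~ e_1,\dots,e_i\in\{-1,0,1\}\big\},\qquad
    \Span(\lambda_1,\dots,\lambda_i):=Q_i^{-1}Q_i\,.
$$
The span of a sequence contains all its terms, and it can only grow when terms are appended.
The {\it dimension} $\dim(S)$ of a set $S\subset\Gr$ is the least length of a sequence whose span contains $S$.
(This is a variant of the definition in \cite{CFPY}, where the span is $Q_i$ itself.)
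Clearly, $1\le\dim(S)\le|S|$ if $|S|\ge2$. The span of $d$ elements has size at most $9^d$, and hence
\begin{equation}\label{f:count}
    |\{S\subset\Gr ~:~ |S|=k,\ \dim(S)=d\}|\le N^d\,9^{dk}\,.
\end{equation}

\bigskip
\section{On dimension and energy}
\label{sec:dimension}

The next lemma is a relative of the edge-isoperimetric inequality for the cube.
For dissociated sets in abelian groups, Shkredov and Yekhanin \cite[Theorem 3.1]{SY} obtained a bound of
this type by searching for cycles in a coloured graph. We instead insert the edges in order and update a weight at each
vertex, a device familiar from the problem of increasing trails \cite{GK}.

\begin{lemma}
    Let $U,V\subset\Gr$ with $|U|=|V|=n\ge1$, and let $\lambda_1,\dots,\lambda_d\in\Gr$ satisfy
    $\lambda_i\notin\Span(\lambda_1,\dots,\lambda_{i-1})$ for all $i$. Then
    $$
        \sum_{i=1}^d|\lambda_iU\cap V|\le n\log_2(2n)\,.
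    $$
\label{l:edges}
\end{lemma}

{\bf Proof.}
For $z\in U\cup V$ put $f_i(z)=|Q_iz\cap(U\cup V)|$, so that
$1=f_0(z)\le f_1(z)\le\dots\le f_d(z)\le 2n$. Let
$$
    \Phi_i=\prod_{u\in U}f_i(u)\prod_{v\in V}f_i(v)\,.
$$
Consider a pair $(u,v)\in U\times V$ with $v=\lambda_iu$. The sets $Q_{i-1}u$ and $Q_{i-1}v$ are disjoint,
because $\lambda_i\notin Q_{i-1}^{-1}Q_{i-1}$. Both of them lie in $Q_iu$ and in $Q_iv$, because
$Q_i=Q_{i-1}\{\lambda_i^{-1},1,\lambda_i\}$. Therefore
$$
    f_i(u)f_i(v)\ge\big(f_{i-1}(u)+f_{i-1}(v)\big)^2\ge 4f_{i-1}(u)f_{i-1}(v)\,.
$$
There are $|\lambda_iU\cap V|$ such pairs, and no two have the same $u$ or the same $v$.
Hence $\Phi_i\ge 4^{|\lambda_iU\cap V|}\,\Phi_{i-1}$.
Since $\Phi_0=1$ and $\Phi_d\le(2n)^{2n}=4^{n\log_2(2n)}$, the lemma follows.
$\hfill\Box$

\bigskip

We come to the key step. The weight $\rho$ used in its proof also appears, up to
normalization, in \cite[section 3]{SY}.

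\begin{proposition}
    Let $X,Y\subset\Gr$ with $|X|\le|Y|=n$, and put $L=\log_2(2n)$.
    If $k\ge2$ is an integer and $|X|\ge 2kL$, then there is $S\subset X$ with $|S|=k$ and
    $$
        \dim(S)\cdot\E(S,Y)\le 9k^2nL\,.
    $$
\label{p:product}
\end{proposition}

{\bf Proof.}
For $x\in X$ put
$$
    \rho(x)=\frac1n\sum_{x'\in X}|xY\cap x'Y|\,.
$$
Then $1\le\rho(x)\le n$, so $X$ is partitioned into at most $L$ classes
$$
    X_j=\{x\in X ~:~ 2^j\le\rho(x)<2^{j+1}\},\qquad 0\le j\le\log_2 n\,.
$$
By (\ref{f:energy}) we have $\E(X_j,Y)\le n\sum_{x\in X_j}\rho(x)\le 2^{j+1}n|X_j|$.

Go through $X$ in order of non-increasing $\rho$, and select an element whenever it is outside the
span of those selected before it. Let $\lambda_1,\dots,\lambda_d$ be the selected elements, and let
$d_j$ be the number of them with $\rho(\lambda_i)\ge2^j$.
By construction, $X_j\subset\Span(\lambda_1,\dots,\lambda_{d_j})$.
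Lemma \ref{l:edges}, applied to $U=Y$ and $V=x'Y$ for each $x'\in X$, gives
$$
    \sum_j 2^jd_j\le 2\sum_{i=1}^d\rho(\lambda_i)
    =\frac2n\sum_{x'\in X}\sum_{i=1}^d|\lambda_iY\cap x'Y|\le 2L|X|\,.
$$
Consequently,
$$
    \sum_j\Big(k+\frac{2^jd_j}{4L}\Big)\le kL+\frac{|X|}{2}\le|X|=\sum_j|X_j|\,,
$$
and for some $j$ we have both $|X_j|\ge k$ and $|X_j|\ge 2^jd_j/(4L)$.
By Lemma \ref{l:sample} there is $S\subset X_j$ with $|S|=k$ and
$\E(S,Y)\le kn+2^{j+1}k^2n/|X_j|$. As $\dim(S)\le\min\{k,d_j\}$, we obtain
$$
    \dim(S)\cdot\E(S,Y)\le k^2n+2k^2n\,\frac{2^jd_j}{|X_j|}\le k^2n+8k^2nL\le 9k^2nL\,.
$$
$\hfill\Box$

\bigskip
\section{On large deviations}
\label{sec:deviations}

Hoeffding's inequality \cite{H} states that for real numbers $c_z$, not all zero, and any $\tau>0$,
\begin{equation}\label{f:Hoeffding}
    \mathbb{P}\Big(\Big|\sum_{z\in\Gr}c_z\Big(A(z)-\frac12\Big)\Big|\ge\tau\Big)
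    \le 2\exp\Big(-\frac{2\tau^2}{\sum_z c_z^2}\Big)\,.
\end{equation}
The randomness of $A$ enters only through the following consequence.

\begin{proposition}
    Let $N\ge2$, $\eps\in(0,1/2]$, $q=\lceil 96\eps^{-2}\rceil$ and $k=q\lceil\log N\rceil$.
    With probability at least $1-4/N$, we have $|\sigma_A(S,T)|<\eps/4$ for all $S,T\subset\Gr$ such that
    \begin{equation}\label{f:pairs}
        |S|=k,\qquad |T|=q\dim(S),\qquad \E(S,T)\le 2|S||T|\,.
    \end{equation}
\label{p:union}
\end{proposition}

{\bf Proof.}
Fix $d\ge1$. By (\ref{f:count}), the number of pairs (\ref{f:pairs}) with $\dim(S)=d$ is at most
$N^d9^{dk}N^{qd}\le e^{5kd}$. For such a pair, apply (\ref{f:Hoeffding}) with $\tau=\eps|S||T|/4$ and with
$c_z$ equal to the number of $(x,y)\in S\times T$ for which $xy=z$. Then $\sum_z c_z^2=\E(S,T)\le2|S||T|$, so
$$
    \mathbb{P}\big(|\sigma_A(S,T)|\ge\eps/4\big)\le 2\exp\Big(-\frac{\eps^2|S||T|}{16}\Big)\le 2e^{-6kd}\,.
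$$
The total probability of failure is thus at most $2\sum_{d\ge1}e^{-kd}\le4e^{-k}\le4/N$.
$\hfill\Box$

\bigskip
\section{The proof of the main result}
\label{sec:main}

We now prove Theorem \ref{t:main}, and with it Theorem \ref{t:KS}.
Decreasing $w$ only strengthens the statement, so we may suppose that $w(N)\le\log\log N$. Put
$$
    \eps=w(N)^{-1/7},\qquad n=\lceil w(N)\log N\log\log N\rceil,\qquad L=\log_2(2n)\,,
$$
and let $q,k$ be as in Proposition \ref{p:union}. Since $qk\ll\eps^{-4}\log N$ and $L\ll\log\log N$,
we have $qkL\ll\eps^3n$. Hence, once $N$ is large in terms of $w$, we have $\eps\le1/2$ and
\begin{equation}\label{f:room}
    36\,qkL\le\eps^2n\,.
\end{equation}
Let $A$ satisfy the conclusion of Proposition \ref{p:union}. It suffices to show that
$|\sigma_A(X,Y)|<\eps$ whenever $|X|,|Y|\ge n$.

Suppose that this fails for some $X,Y$. Replacing $A$ by its complement only changes the sign of $\sigma_A$, so
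we may assume that $\sigma_A(X,Y)\ge\eps$. We may also assume that $|X|=|Y|=n$, because $\sigma_A(X,Y)$ is the mean
of $\sigma_A$ over the pairs of $n$-element subsets of $X$ and $Y$.

First we choose $S$. Let $X'=\{x\in X:\sigma_A(x,Y)\ge\eps/2\}$. As $\sigma_A$ never exceeds $1/2$,
$$
    \eps\le\sigma_A(X,Y)\le\frac{|X'|}{2n}+\frac{\eps}{2}\,.
$$
Thus $|X'|\ge\eps n$, which is at least $2kL$ by (\ref{f:room}).
Proposition \ref{p:product} gives $S\subset X'$ with
$$
    |S|=k,\qquad \E(S,Y)\le\frac{9k^2nL}{d},\qquad\mbox{where } d=\dim(S)\,.
$$
Since $S\subset X'$, we have $\sigma_A(S,Y)\ge\eps/2$.

Next we choose $T$. Let $Y'=\{y\in Y:\sigma_A(S,y)\ge\eps/4\}$. The same averaging gives $|Y'|\ge\eps n/2$.
Put $t=qd$; then $t\le qk\le|Y'|$ by (\ref{f:room}).
By Lemma \ref{l:sample} and the inequality $\E(S,Y')\le\E(S,Y)$, there is $T\subset Y'$ with $|T|=t$ and
$$
    \E(S,T)\le kt+\frac{4t^2}{\eps^2n^2}\cdot\frac{9k^2nL}{d}
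    =kt\Big(1+\frac{36\,qkL}{\eps^2n}\Big)\le 2kt\,.
$$
So the pair $S,T$ satisfies (\ref{f:pairs}). But $T\subset Y'$ implies $\sigma_A(S,T)\ge\eps/4$,
contrary to the choice of $A$.
$\hfill\Box$

\end{document}
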